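\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newcommand{\Z}{\mathbb Z}
\newcommand{\In}{\mathsf I}
\newcommand{\Out}{\mathsf O}
\newcommand{\eps}{\varepsilon}

\title{Almost Finite Type Does Not Mean Finite Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cellular automaton is stable if it reaches its limit set after finitely
many steps. Maass (1995) determined which sofic shifts of almost finite type
are limit sets of stable automata, and excluded unstable automata for the
near Markov subclass. We settle whether this exclusion extends to the whole
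class: it does not. There is even a mixing shift of almost finite type that
is a limit set only of unstable automata. Points of our examples have at most
three lifts to the minimal cover, and we prove that a bound of two forces
stability. Our method is to let two moving fronts carry partial information
about a hidden lift, and to show that every sufficiently long past contains
a collision that reconciles them.
\end{abstract}

\noindent\textbf{Keywords:} cellular automata, limit set, stability,
sofic shift, almost finite type, Fischer cover.

\section{Introduction}

The long-term behaviour of a cellular automaton $F\colon A^\Z\to A^\Z$ takes
place on its \emph{limit set}
\[
 \Omega_F=\bigcap_{t\ge0}F^t(A^\Z).
\]
The automaton is \emph{stable} if $\Omega_F=F^t(A^\Z)$ for some $t$, and
\emph{unstable} otherwise. Describing the subshifts that arise in these two
ways is a long-standing problem \cite{maass,ballier},
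\cite[Section~16]{boyleopen}.

Sometimes the limit set alone decides stability. Hurd showed that an
automaton whose limit set has finite type is stable \cite{hurd}. The next
natural class consists of Marcus's shifts of \emph{almost finite type} (AFT)
\cite{marcus}, the irreducible sofic shifts that have a minimal cover
\cite{bkm}. Maass proved that an AFT shift is a stable limit set exactly when
it is mixing and has a receptive fixed point. He also extended Hurd's theorem
to the \emph{near Markov} shifts, the AFT shifts in which only finitely many
points have more than one lift \cite{maass}. This left open whether any AFT
shift is an unstable limit set. If none were, Maass's criterion would
describe all AFT limit sets.

We show that such shifts exist, and that the criterion misses some of them.
The \emph{multiplicity} of an AFT shift is the largest number of lifts of a
point to its minimal cover.

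\begin{theorem}\label{thm:main}
There are mixing AFT shifts $X$ and $X'$ of multiplicity three, each the
limit set of an unstable cellular automaton. The shift $X$ is also the limit
set of a stable cellular automaton, and $X'$ is not.
\end{theorem}

In both examples only countably many points have more than one lift, so
``finitely many'' cannot be relaxed to ``countably many'' in Maass's theorem.
The number three is optimal.

\begin{theorem}\label{thm:two}
A cellular automaton whose limit set is an AFT shift of multiplicity at most
two is stable.
\end{theorem}

The closest earlier construction is due to Ballier, Guillon and Kari, who
answered a question of Maass by finding a mixing sofic shift that is both a
stable and an unstable limit set \cite{bgk}. We know of no earlier unstable
example that is AFT.

The difficulty is that distinct lifts in an AFT cover can never merge. A long
forbidden word therefore has two ends that demand incompatible lifts, and
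neither end can simply forget its demand. An unstable automaton must remove
every such conflict, with no bound on the time taken, while remaining
surjective on the legal configurations.

Our automaton works between static walls, each of which names one of three
possible lifts. Each wall sends out a slow front that rules out one of the
other two. If two walls disagree and each front rules out the opposite
wall's choice, then the collision of the fronts can identify the two choices.
The same collision is harmless in a legal configuration, where it can occur
only on the third lift. To force this event, we use slow clocks that let the
dynamics fall into a cycle and then reverse one decision on that cycle.

The proofs use no computer calculation. Section~\ref{sec:prelim} states the
published results we need. Section~\ref{sec:proof} reduces
Theorem~\ref{thm:main} to a repair lemma, builds the automaton, proves that
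lemma, and then proves Theorem~\ref{thm:two}.

\section{Preliminaries}\label{sec:prelim}

We use the terminology of \cite{lm}, and abbreviate ``shift of finite type''
to SFT. For a subshift $X$, let $X_k$ be the SFT of all points whose words of
length $k$ occur in $X$.

A finite directed graph $G$ with labelled edges has an edge shift $\Sigma$
and a label map $\pi\colon\Sigma\to X$ onto the sofic shift it
\emph{presents}. A \emph{lift} of a word or a point is a path carrying that
label. The graph is \emph{bi-resolving} if distinct edges with the same label
share neither their initial nor their terminal vertex. Each symbol then acts
on the vertices as a partial injection, and two lifts of the same word that
meet at some position are equal.

The \emph{Fischer cover} of an irreducible sofic shift is its unique
irreducible right-resolving presentation in which distinct vertices have
distinct follower sets \cite[Section~3.3]{lm}. The shift is AFT if and only
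if this cover is left-closing \cite{bkm}. This means that, for some $M$, two
paths of length $M+1$ with the same label and terminal vertex have the same
last edge. A word is \emph{magic} if all its lifts to the Fischer cover end at
one vertex. Magic words always exist. A fixed point $d^\infty$ is
\emph{receptive} if there are magic words $u,v$ such that $ud^kv$ occurs for
every $k\ge1$.

\begin{fact}[Boyle {\cite[Lemma~2.4]{boyle}}]\label{fact:extension}
Let $Z$ be a mixing SFT with a fixed point. Every sliding block code from a
subshift of $A^\Z$ into $Z$ extends to a sliding block code $A^\Z\to Z$.
\end{fact}

\begin{fact}[Boyle, Kitchens and Marcus \cite{bkm}]\label{fact:cover}
Let $\pi\colon\Sigma\to X$ be the Fischer cover of an AFT shift. Every factor
map from an irreducible SFT onto $X$ equals $\pi\circ g$ for some sliding
block code $g$ into $\Sigma$.
\end{fact}

\begin{fact}[Maass {\cite[Theorem~4.8]{maass}}]\label{fact:maass}
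An AFT shift is the limit set of a stable cellular automaton if and only if
it is mixing and has a receptive fixed point.
\end{fact}

We also use two standard facts about entropy
\cite[Sections~4.4 and~8.1]{lm}. A proper subshift of an irreducible sofic
shift has strictly smaller entropy. A sliding block code on an irreducible
SFT whose image has the same entropy is bounded-to-one, and so preserves the
entropy of every subshift.

\section{The proof}\label{sec:proof}

Section~\ref{sec:reduction} moves the problem from the full shift to an SFT
and isolates the lemma that we need. Section~\ref{sec:construction} defines
the SFT and its local rule, and Section~\ref{sec:repair} proves the lemma.
Section~\ref{sec:two}, which is independent of these, treats multiplicity
two.

\subsection{The reduction}\label{sec:reduction}

The following use of Boyle's lemma goes back to Maass \cite{maass}.

\begin{proposition}[Passing to the full shift]\label{prop:full}
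Let $Z\subseteq A^\Z$ be a mixing SFT with a fixed point, and let
$f\colon Z\to Z$ be a sliding block code. There is a cellular automaton $F$
with $F^t(A^\Z)=f^t(Z)$ for all $t\ge1$.
\end{proposition}

\begin{proof}
By Fact~\ref{fact:extension}, the identity of $Z$ extends to a code
$\rho\colon A^\Z\to Z$. Take $F=f\circ\rho$.
\end{proof}

\begin{lemma}[Repair]\label{lem:repair}
There are a mixing SFT $Z$ with a fixed point, a sliding block code
$f\colon Z\to Z$, and a mixing AFT shift $X\subseteq Z$ of multiplicity three
such that
\begin{equation}\label{eq:repair}
 \bigcap_{t\ge0}f^t(Z)=X,\qquad f^t(Z)\ne X\quad\text{for every }t.
\end{equation}
One such pair $(f,X)$ has a receptive fixed point in $X$. In another such
pair $(f',X')$, the shift $X'$ is not a factor of any full shift.
\end{lemma}

\noindent The proof is given in Section~\ref{sec:repair}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
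Proposition~\ref{prop:full} and \eqref{eq:repair} make $X$ and $X'$ unstable
limit sets. Fact~\ref{fact:maass} makes $X$ a stable one. Every stable limit
set is a factor of a full shift, so $X'$ is not one.
\end{proof}

\subsection{The construction}\label{sec:construction}

Let $V=\Z/3\Z$, and call its elements \emph{sheets}. We regard the signs
$\pm1$ as elements of $V$. Between two consecutive walls there will be a left
front, a right front, and twelve shuttles that serve as clocks. To keep each
of these unique, cells record on which side of it they lie. This is a
standard device, used for example in \cite{ko}.

\paragraph{The alphabet.}
A \emph{front} carries a permutation of $V$ and one of the states
\[
 \In_0(e),\quad \In_1(e)\quad(e\in V),\qquad \Out(\eps)\quad(\eps=\pm1).
\]
In state $\In_k(e)$ it is \emph{inward}, has \emph{phase} $k$, and
\emph{excludes} the sheet $e$. In state $\Out(\eps)$ it is \emph{outward}.
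We write $\sigma,e,\eps$ for the data of a left front, and $\tau,e',\eps'$
for those of a right front. A left front also carries four \emph{switches}
$b_1,\dots,b_4\in\{0,1\}$ and a constant $j\in V$, which is needed only
for $X'$.

The alphabet $A$ consists of \emph{walls}
$(\beta,\alpha,z)\in V\times V\times\{0,1\}^{12}$ and of \emph{cell symbols}
with thirteen tracks. The main track holds a left front, a right front, or
one of the letters $L,M,R$. For $1\le h\le12$, track $h$ holds $0$, $1$, or
one of the finitely many states of shuttle $h$.

\paragraph{The shifts.}
The graph $G$ has vertices $(D,z,s)\in\{L,M,R\}\times\{0,1\}^{12}\times V$.
The wall $(\beta,\alpha,z)$ labels the single edge
\[
 (R,1^{12},\beta)\longrightarrow(L,z,\alpha).
\]
A cell symbol labels an edge $(D,z,s)\to(D',z',s')$ when two conditions hold.
First, $(z_h,z'_h)$ is $(0,0)$, $(1,1)$ or $(0,1)$ according as track $h$
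holds $0$, $1$ or a shuttle. Second, the main track satisfies the following
table.
\begin{center}
\begin{tabular}{lll}
\toprule
main track & $(D,D')$ & sheets\\
\midrule
a letter $C\in\{L,M,R\}$ & $(C,C)$ & $s'=s$\\
a left front & $(L,M)$ & $s'=\sigma(s)$, and $s'\ne e$ if inward\\
a right front & $(M,R)$ & $s=\tau(s')$, and $s\ne e'$ if inward\\
\bottomrule
\end{tabular}
\end{center}
Let $X$ be the shift presented by $G$. Each symbol determines $(D,z)$ and
$(D',z')$, so the symbols are the edges of a smaller graph on these pairs.
Let $Z\supseteq X$ be its edge shift.

A \emph{chamber} of a point of $Z$ is a maximal interval without walls. In a
finite chamber the main track reads
\[
 L\cdots L\ \ (\text{left front})\ \ M\cdots M\ \ (\text{right front})\ \ R\cdots R,
\]
where the runs of letters may be empty. Shuttle $h$ either occurs once in the
chamber or \emph{rests} in the left wall, as recorded by $z_h=1$. We count
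these flags as part of the chamber. An infinite chamber may lack some of its
fronts and shuttles.

Let $\alpha$ be taken from the left wall of a chamber and $\beta$ from its
right wall, and put
\[
 a=\sigma(\alpha),\qquad c=\tau(\beta).
\]
These are the sheets that the two walls demand between the fronts. The
chamber is \emph{legal} if it satisfies those of the conditions
\begin{equation}\label{eq:legal}
 a\ne e,\qquad c\ne e',\qquad a\ne e',\qquad c\ne e,\qquad a=c
\end{equation}
whose terms are defined; here $e$ and $e'$ are defined only for inward
fronts. A point of $Z$ belongs to $X$ exactly when all its chambers are
legal. Note that a point without walls always has a lift, because two fronts
cannot exclude three sheets.

\paragraph{Free motion.}
We now define $f$. It keeps the walls in place and never changes
$\alpha,\beta$ or $j$. A left front regards the left wall as its own, and a
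right front the right wall; a missing wall is thought of as infinitely far
away. In a \emph{free step}, both fronts move as follows.
\begin{itemize}
\item $\In_0$ becomes $\In_1$ in the same cell, and $\In_1$ becomes $\In_0$
one cell further from its own wall. The excluded sheet is kept.
\item An outward front moves one cell towards its own wall. If it is already
next to that wall, it \emph{reflects} instead. The left front then becomes
$\In_0(a+\eps)$, and the right front becomes $\In_0(c+\eps')$.
\end{itemize}
The step is free unless this would make the fronts meet or cross. In that
case it is \emph{blocked}, and both fronts keep their cells. The blocked
steps are the collisions and corners defined next.

\paragraph{Collisions.}
A \emph{collision} occurs when both fronts are inward and one of the following
holds.
\begin{itemize}
\item They are adjacent, with phases $(1,1)$, $(1,0)$ or $(0,1)$. Let
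$k=0,1,2$ respectively. Apply to $k$ the transposition $(1\;2)$ if $b_1=1$,
obtaining $k'$. Apply to $k'$ the transposition $(0\;1)$ if $b_2=1$,
obtaining $k''$.
\item They are separated by one cell, with phases $(1,1)$. Set $k'=k''=0$.
\end{itemize}
Let $\kappa$ be the transposition of the sheets $e$ and $e'$, or the identity
if $e=e'$. Let $\lambda=+1$ if $e=e'$, and $\lambda=-1$ otherwise. The result
is as follows.
\begin{center}
\begin{tabular}{clll}
\toprule
$k''$ & left front & right front & permutations\\
\midrule
$0$ & $\Out(\eps)$ & $\Out(\eps')$ & $\sigma\leftarrow\kappa\sigma$\\
$1$ & $\Out(\lambda)$ & $\In_1(e')$ & $\sigma\leftarrow\kappa\sigma$\\
$2$ & $\In_1(e)$ & $\Out(\lambda)$ & $\tau\leftarrow\kappa\tau$\\
\bottomrule
\end{tabular}
\end{center}
It remains to choose the signs when $k''=0$. Partition $V^2$ into the four
classes
\begin{equation}\label{eq:classes}
 \{(d,d),(d+1,d+2)\}\quad(d\in V),\qquad \{(d+2,d+1):d\in V\},
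\end{equation}
and fix a bijection from these classes to $\{\pm1\}^2$. Start with the pair
$(\eps,\eps')$ assigned to the class of $(e-j,e'-j)$. If $b_3=1$, negate
$\eps'$. Then, if $b_4=1$ and $\eps=-\eps'$, negate both signs.

\paragraph{Corners.}
A \emph{left corner} occurs when the left front is outward and next to its
wall, and the right front is next to it in state $\In_1(e')$. The left front
reflects as usual. The right front becomes $\Out(e'-a)$, or $\Out(+1)$ if
$e'=a$. A \emph{right corner} is the mirror image, with $c$ in place of $a$.

\paragraph{The clocks.}
Shuttle $h$ rests in the left wall for one step and then runs to the right,
spending one step in each cell. At the right wall it turns back, and it
spends $h\cdot12!-1$ steps in each cell on the way home. In a chamber of
length $n$ its period is $1+h\cdot12!\,n$. These twelve periods are pairwise
coprime: a prime dividing two of them cannot divide $12!\,n$, yet it divides
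a nonzero difference $h-h'$ and hence $12!$. Thus shuttles $1,\dots,3i$ leave
the wall together exactly once in every
\[
 P_i=\prod_{h=1}^{3i}(1+h\cdot12!\,n)
\]
steps. We put $P_0=1$.

Switch $b_i$ flips at the end of a step in which these $3i$ shuttles, running
to the right in a common cell, overtake the left front. Here overtaking means
that their position minus that of the front changes from nonpositive to
positive. This difference never decreases during the run, so they overtake
exactly once. Consecutive flips of $b_i$ are therefore at least $P_i-n$ steps
apart.

All these rules are local, since $a$ and $c$ are consulted only next to the
corresponding wall. They define a sliding block code $f\colon Z\to Z$ that
acts on each chamber separately.

\subsection{The repair lemma}\label{sec:repair}

We need three properties: $f$ is onto on $X$, an infinite chamber with an
infinite past is legal, and every finite chamber eventually becomes legal.

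We begin by running free motion backwards. An outward front then moves one
cell towards the other front. A front in state $\In_0$ moves one cell away
from the other front, unless it is next to its wall, and a front in state
$\In_1$ stays in place. The arrangements that cannot result from a free step
are therefore exactly those in Table~\ref{tab:origins}, and each is the
result of just one kind of blocked step. In particular,
\begin{equation}\label{eq:corner}
 \text{the step before a corner is a collision with }k''\ne0.
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
fronts & position & previous step\\
\midrule
$\Out,\Out$ & one cell between & collision with one cell between\\
$\Out,\Out$ & adjacent & adjacent collision, $k''=0$\\
$\Out,\In_1$ & adjacent & adjacent collision, $k''=1$\\
$\In_1,\Out$ & adjacent & adjacent collision, $k''=2$\\
$\In_0,\Out$ & adjacent, at the left wall & left corner\\
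$\Out,\In_0$ & adjacent, at the right wall & right corner\\
\bottomrule
\end{tabular}
\caption{The arrangements that no free step produces.}\label{tab:origins}
\end{table}

\begin{lemma}[Surjectivity]\label{lem:onto}
We have $f(X)=X$.
\end{lemma}

\begin{proof}
Consider a legal finite chamber, and put $m=a=c$. In a collision $e,e'\ne m$,
so $\kappa$ fixes $m$. A front that turns inward excludes $m\pm1$. Hence the
next state is legal, with the same $m$.

We recover the old state from the new one. Shuttle motion is invertible.
Table~\ref{tab:origins} gives the kind of step and the old positions of the
fronts. This tells us which switches flipped, and so gives the old switches.
For an adjacent collision these recover $k$ from $k''$, and with it the old
phases. The remaining data are recovered as follows.
\begin{itemize}
\item At a reflection or a corner, an excluded sheet and the corresponding
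sign differ by $m$, so each determines the other.
\item If $k''=1$, then $e'$ is retained, and $\lambda$ says which of the two
sheets other than $m$ was $e$. The case $k''=2$ is symmetric.
\item If $k''=0$, undo the actions of $b_4$ and $b_3$ to obtain the class of
$(e-j,e'-j)$. The four pairs with both entries different from $m-j$ lie in
four different classes of \eqref{eq:classes}. This determines $e$ and $e'$.
\end{itemize}
In a collision we now know $\kappa$, and hence the old permutations.

So $f$ permutes the finitely many legal states of a chamber with given length
and given $\alpha,\beta$. It therefore permutes the points of $X$ that have
only finite chambers. These points are dense in $X$, since every vertex of
$G$ lies on a path from a wall to a wall. Continuity and compactness give
$f(X)=X$.
\end{proof}

\begin{lemma}[Infinite chambers]\label{lem:infinite}
If $x\in Z$ has an infinite backward orbit under $f$, then every infinite
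chamber of $x$ is legal.
\end{lemma}

\begin{proof}
A chamber without walls is legal. Suppose that it has a left wall and no
right wall. We must check $a\ne e$ and $a\ne e'$ whenever these are defined.
In such a chamber an outward right front stays outward for ever.

Suppose the left front is inward at some time. Twice its position plus its
phase increases in every free step that it spends inward. The only other step
that keeps it inward is a collision with $k''=2$, which does not decrease this
quantity and happens at most once. Hence the front last turned inward at a
finite time in the past. It then excluded $a\pm1$, and neither $a$ nor $e$
has changed since. Thus $a\ne e$ whenever the left front is inward.

Now suppose the right front is inward at time $0$. It was then inward at all
earlier times, with the same $e'$, and every earlier blocked step was a
collision with $k''=1$. There was at least one such step. Otherwise the right
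front would be at position $t/2+O(1)$ at time $-t$. The left front, being
outward at all sufficiently early times, would be at position $t+O(1)$, and
this contradicts their order.

Just before the last collision we had $a\ne e$. Just after it the new value
$\kappa(a)$ differs from $\kappa(e)=e'$, and it has not changed since.

The case of a right wall alone is symmetric, with $k''=1$ and $k''=2$
exchanged.
\end{proof}

\begin{lemma}[Finite chambers]\label{lem:finite}
Every finite chamber becomes legal after finitely many steps.
\end{lemma}

\begin{proof}
Fix a chamber of length $n$. Call a state \emph{sound} if it satisfies the
first two conditions in \eqref{eq:legal}. Each of these conditions is
preserved, because $a$ changes only when the left front turns outward, $c$
changes only when the right front does, and reflection establishes the
condition.

Each front is eventually outward. Indeed, an inward front progresses in every
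free step, and a collision that leaves it inward is followed by a free step
or by a corner that turns it outward. So the state is eventually sound. A
sound state is legal if $a=c$; otherwise we call it \emph{bad}. We must show
that no orbit consists of bad states.

Define nested types of steps by
\[
\begin{array}{ll}
E_0:\ \text{a collision}, & E_1:\ \text{a collision with }k'\ne2,\\[2pt]
E_2:\ \text{a collision with }k''=0,\quad & E_3:\ \text{type $E_2$ with }\eps=-\eps',\\[2pt]
E_4:\ \text{type $E_3$ with }\eps=c-a, &
\end{array}
\]
where $\eps,\eps',a,c$ denote the values after the step. For $1\le i\le4$
the collision rule has the following properties.
\begin{enumerate}
\item[(i)] Whether a step has type $E_{i-1}$ does not depend on
$b_i,\dots,b_4$. If it does not have that type, these switches have no effect
on the fronts.
\item[(ii)] If a step between bad states has type $E_{i-1}$ but not $E_i$,
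then with the other value of $b_i$ it has type $E_i$.
\end{enumerate}
For $i=4$, property (ii) uses that $c-a$ is $\pm1$ and does not depend
on $b_4$.

An \emph{$i$-run} is an infinite evolution in which $b_1,\dots,b_i$ obey
their clocks, while the later switches are set arbitrarily at each step. We
claim that every $i$-run of bad states contains a step of type $E_i$.

For $i=0$, free motion cannot last for ever in a finite chamber, so blocked
steps recur. By \eqref{eq:corner}, one of them is a collision.

Let $i\ge1$, and suppose that an $i$-run of bad states has no step of type
$E_i$. By (i), the switches after $b_i$ have no effect in it. Let $x_t$ be
the state at time $t$ with $b_i,\dots,b_4$ and all shuttles after the first
$3(i-1)$ omitted. Each front has at most $48n$ choices of position,
permutation and state, so $x_t$ takes at most
\[
 N=16\,(48n)^2P_{i-1}
\]
values. Since $P_i\ge(12!\,n)^3P_{i-1}>N+n$, there is a time $t$ such that
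$b_i$ has one value $b$ in the $N$ steps before $t$, and the other value in
the $N$ steps after $t$.

Let $\Phi$ be the map on these reduced states obtained by freezing $b_i$ at
$b$ and the later switches at $0$. Two of $x_{t-N},\dots,x_t$ coincide. So
$x_t$ lies on a $\Phi$-cycle of length at most $N$, which the run has already
traversed. This cycle consists of bad states and has no step of type $E_i$.
Going round it for ever gives an $(i-1)$-run, so by induction it has a step
of type $E_{i-1}$.

By (i), the actual run follows this cycle from $x_t$ up to the first such
step. It reaches that step with the other value of $b_i$. By (ii) the step
has type $E_i$, a contradiction. This proves the claim.

An orbit of bad states is a $4$-run, so it contains a step of type $E_4$.
After that step both fronts are outward, with $\eps=c-a$ and $\eps'=a-c$. By
\eqref{eq:corner} the next blocked step is a collision. Before it, each front
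reflects once, giving
\[
 e=a+\eps=c,\qquad e'=c+\eps'=a.
\]
That collision applies the transposition of $a$ and $c$ to exactly one of
$\sigma$ and $\tau$. Afterwards $a=c$, so the state is not bad.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
The graph $G$ is bi-resolving. It is irreducible, because every vertex leads
to a wall, and a wall followed by at most two outward fronts can reach any
vertex. A wall and two outward fronts, with or without one letter $L$, give
cycles of lengths $3$ and $4$. So $X$ and $Z$ are mixing.

A word containing a wall has at most one lift, so distinct vertices have
distinct follower sets. Hence $G$ is the Fischer cover and $X$ is AFT. A lift
is determined by one sheet, and the only points with several lifts are among
the countably many without walls. Let $d$ be the cell symbol with $L$ on the
main track and $1$ on all others. The fixed point $d^\infty$ has three lifts.
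It is receptive, since $d^k$ can follow the wall in the cycle of length $3$
for every $k$.

Lemma~\ref{lem:onto} gives $X\subseteq\bigcap_tf^t(Z)$. Conversely, a point
of this intersection has an infinite backward orbit, by compactness. Its
infinite chambers are legal by Lemma~\ref{lem:infinite}. Each finite chamber
has an infinite past in a finite set of states, so its state is periodic. By
Lemma~\ref{lem:finite}, and because legality is preserved, that state is
legal. So the point belongs to $X$.

Next take a chamber of length $n$ with $a\ne c$ and both fronts in state
$\In_0$ next to their walls. Its first $n-4$ steps are free, so it remains
illegal for that long. As $n$ is arbitrary, \eqref{eq:repair} follows.

We obtain the second pair by a twist. Let $\iota\colon A\to A$ add $1$ to
each of $\alpha,\beta,e,e',j$, and conjugate $\sigma$ and $\tau$ by
$s\mapsto s+1$. It preserves $Z$ and commutes with $f$. Put
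\[
 (\Theta x)_k=\iota^k(x_k),\qquad f'=\Theta f\Theta^{-1},\qquad X'=\Theta(X).
\]
The homeomorphism $\Theta$ preserves $Z$ and commutes with the shift up to
$\iota$. Hence $f'$ is a sliding block code, and $(f',X')$ satisfies
\eqref{eq:repair}.

Adding $k$ to the sheet just before position $k$ shows that $X'$ is presented
by $G$ with $1$ added to the terminal sheet of every edge. The arguments
above show that this graph is again a bi-resolving Fischer cover, and that
$X'$ is mixing and has multiplicity three. But now the symbol of every fixed
point acts on sheets by $s\mapsto s+1$.

Suppose that a full shift factored onto $X'$ by a code of radius $r$. Let
$d^\infty$ be the image of $0^\infty$, and let $w$ be a word whose image
contains a wall. For $k\ge2r$ the image of $w0^kw$ is $ud^{k-2r}v$, where
$u$ and $v$ are fixed words containing walls. The lifts of $u$ and $v$ are
unique, so they determine $k$ modulo $3$. This is a contradiction.
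\end{proof}

\subsection{Multiplicity two}\label{sec:two}

The repair above passes through a third sheet. With only two, we show that a
conflict can be arranged to last for ever, unless the automaton identifies
all lifts in bounded time.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $F$ have limit set $X$, and let $\pi\colon\Sigma\to X$ be the Fischer
cover. Since $F(X)=X$, Fact~\ref{fact:cover} gives $g\colon\Sigma\to\Sigma$
with $\pi g=F\pi$. The image of $g$ has full entropy, so $g$ preserves the
entropy of every subshift.

We may assume that the cover is a bi-resolving graph $G$. To arrange this,
take $M$ as in the definition of left-closing. For each path of length
$2M+1$, use its label together with its middle edge as a new edge. For each
path of length $2M$, use its label together with its middle vertex as a new
vertex. This graph is bi-resolving over the $(2M+1)$-block presentation of
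$X$, and its edge shift is conjugate to $\Sigma$. The automaton now acts on
an SFT $Y$, with $\bigcap_tF^t(Y)=X$. A magic word yields a word with exactly
one lift.

Let $H$ be the graph whose vertices are ordered pairs of distinct vertices of
$G$, and whose edges are pairs of equally labelled edges. Two distinct lifts
of a word form a path in $H$. By a \emph{component} we mean the edge shift of
an irreducible component of $H$. The map $g\times g$ sends each component
into a component or into the diagonal. After replacing $F$ and $g$ by a
power, we may assume that each component goes into the diagonal or into a
\emph{fixed} component, meaning one that is mapped into itself.

\emph{Case 1: there is no fixed component.}
Every bi-infinite path in $H$ has a tail in a component. The two coordinates
of its image therefore agree on a half-line, and so are equal. Hence
$g=\varphi\pi$ for a sliding block code $\varphi\colon X\to\Sigma$, and
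$F=\pi\varphi$ on $X$. For large $k$ the local rule of $\varphi$ maps $X_k$
into $\Sigma$ and still satisfies $F=\pi\varphi$. Thus $F(X_k)\subseteq X$.
By compactness some $F^m(Y)$ lies in $X_k$, so $F$ is stable.

\emph{Case 2: there is a fixed component.}
We derive a contradiction. Let $r$ be a common radius of $F$ and $g$. By
compactness there is $K\ge2r+1$ such that no word of length $K$ has three
lifts. Choose $k_0>K+2r$ so that every path of length $k_0-1$ in $H$ has
$K+2r$ consecutive edges in one component. Choose $m$ with
$F^m(Y)\subseteq X_{k_0}$, and $k\ge k_0+2rm$ with $X_k\subseteq Y$. Then
\begin{equation}\label{eq:near}
 F^t(X_k)\subseteq X_{k_0}\qquad(t\ge0).
\end{equation}

Take a closed path $(p,q)$ in a fixed component, with label $w$ of length at
least $k$. Join the end of $q$ to the start of $p$ by a path whose label $u$
has exactly one lift. Put
\[
 y_0=(wu)^\infty,\qquad T=|wu|,\qquad y_t=F^t(y_0).
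\]
The word $wuw$ has a lift that begins with $q$ and ends with $p$, so
$y_0\in X_k$.

For a lift $\gamma$ of $y_t$ on an interval $I$, let $\gamma^+$ and
$\gamma^-$ be its translates by $T$ and $-T$. Call $\gamma$ a \emph{spiral}
if the following hold:
\begin{itemize}
\item $I$ is finite, and $\gamma$ cannot be extended at either end;
\item on $J=I\cap(I+T)$, the pair $(\gamma,\gamma^+)$ is a path in $H$ with
$K$ consecutive edges in a fixed component.
\end{itemize}
Given a spiral, a lift of $y_t$ on $J$ enlarged by one cell at each end would
differ from both $\gamma$ and $\gamma^+$. It would be a third lift on $J$, so
it does not exist. With \eqref{eq:near}, this gives
\begin{equation}\label{eq:spiral}
 y_t\notin X,\qquad |J|\ge k_0-1.
\end{equation}
The orbit of $y_0$ is finite, so it enters the limit set $X$. It therefore
suffices to show that every $y_t$ has a spiral.

A maximal lift of a periodic point is finite or bi-infinite, because one
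period acts on the vertices as a partial injection. Extend the above lift of
$wuw$ maximally along $y_0$. If it were bi-infinite, it and its translate
would give two lifts of $u$. So it is a spiral.

Let $\gamma$ be a spiral of $y_t$. Let $B$ be a block of $K$ edges of
$(\gamma,\gamma^+)$ in a fixed component $Q$, lying over $J'\subseteq J$. The
image of $B$ lies in $Q$, so $g(\gamma)$ and its translate are distinct lifts
of $y_{t+1}$. By \eqref{eq:spiral}, the pair $(\gamma,\gamma^+)$ has $K+2r$
consecutive edges in some component. Their image is off the diagonal, and so
gives $K$ consecutive edges in a fixed component. The maximal extension
$\eta$ of $g(\gamma)$ is thus a spiral, provided that it is finite.

Suppose that $\eta$ is bi-infinite. Since $y_{t+1}$ has at most two lifts,
$\eta^+=\eta^-$. The periodic path $(\eta,\eta^+)$ contains the image of $B$,
so it lies in $Q$. Translating it by $T$ exchanges its coordinates. Hence $Q$
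is closed under that exchange, and contains the exchanged block $\bar B$,
which is $(\gamma,\gamma^-)$ over $J'-T$.

Let $\delta$ be the part of $\gamma$ from the start of $J'-T$ to the end of
$J'$. Let $W\subseteq\Sigma$ be the projection of $Q$ to its first
coordinate. Present $W$ by the graph whose vertices are the $K$-blocks of
$Q$, and whose edges are the $(K+1)$-blocks, labelled by the first coordinate
of their last edge. Add a new path from $\bar B$ to $B$, labelled by the last
$T$ edges of $\delta$. The enlarged graph presents an irreducible sofic shift
$W'$ with $W\subseteq W'\subseteq\Sigma$.

We have $g(W')\subseteq W$. Indeed, the old parts of a path map under
$g\times g$ to paths of $Q$, and each copy of $\delta$ maps to the first
coordinate of a piece of $(\eta,\eta^+)$. Consecutive pieces overlap in the
images of $\bar B$ or $B$, where they agree, so they join into one path
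of $Q$.

Since $g$ preserves entropy, it follows that $W'=W$. Thus $\delta$ occurs in
$W$, and its label has a second lift $\delta'$. Words of length $K$ have at
most two lifts, so $\delta'$ equals $\gamma^+$ on $J'$ and equals $\gamma^-$
on $J'-T$. The maximal lifts $\gamma^+$ and $\gamma^-$ therefore coincide.
This is impossible, as their domains are the distinct finite intervals $I+T$
and $I-T$. Hence $\eta$ is a spiral, and Case~2 cannot occur.
\end{proof}

Together with Fact~\ref{fact:maass}, the two theorems locate the exact
multiplicity up to which Maass's criterion describes all limit sets.

\begin{corollary}[Limit sets of small multiplicity]
An AFT shift of multiplicity at most two is the limit set of a cellular
automaton if and only if it is mixing and has a receptive fixed point. This
equivalence fails in multiplicity three.
\end{corollary}

\section{Discussion}

The two lemmas on chambers use different parts of the construction. In an
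infinite chamber, the difference between the two speeds places a collision in
every infinite past. In a finite chamber collisions are plentiful, and the
clocks are needed to produce one of the right kind. The time taken grows with
the chamber, and this makes the automaton unstable.

We have not classified the AFT limit sets of multiplicity three or more. The
shift $X'$ shows that such a classification must go beyond the factors of
full shifts. We do not know which bi-resolving covers support a repair
mechanism, or whether one exists without the clocks, which account for almost
all of the alphabet.

\begin{thebibliography}{10}\small

\bibitem{maass}
A.~Maass. On the sofic limit sets of cellular automata.
\emph{Ergodic Theory and Dynamical Systems}, 15(4):663--684, 1995.

\bibitem{ballier}
A.~Ballier. Limit sets of stable cellular automata.
\emph{Ergodic Theory and Dynamical Systems}, 35, 2015. arXiv:1301.3790.

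\bibitem{boyleopen}
M.~Boyle. Open problems in symbolic dynamics. In \emph{Geometric and
Probabilistic Structures in Dynamics}, Contemporary Mathematics 469,
pages 69--118. American Mathematical Society, 2008.

\bibitem{hurd}
L.~P. Hurd. Recursive cellular automata invariant sets.
\emph{Complex Systems}, 4:119--129, 1990.

\bibitem{marcus}
B.~Marcus. Sofic systems and encoding data.
\emph{IEEE Transactions on Information Theory}, 31(3):366--377, 1985.

\bibitem{bkm}
M.~Boyle, B.~Kitchens, and B.~Marcus. A note on minimal covers for sofic
systems. \emph{Proceedings of the American Mathematical Society},
95(3):403--411, 1985.

\bibitem{bgk}
A.~Ballier, P.~Guillon, and J.~Kari. Limit sets of stable and unstable
cellular automata. \emph{Fundamenta Informaticae}, 110:45--57, 2011.

\bibitem{lm}
D.~Lind and B.~Marcus. \emph{An Introduction to Symbolic Dynamics and
Coding}. Cambridge University Press, 1995.

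\bibitem{boyle}
M.~Boyle. Lower entropy factors of sofic systems.
\emph{Ergodic Theory and Dynamical Systems}, 3(4):541--557, 1983.

\bibitem{ko}
J.~Kari and N.~Ollinger. Periodicity and immortality in reversible computing.
In \emph{MFCS 2008}, Lecture Notes in Computer Science 5162, pages 419--430.
Springer, 2008.

\end{thebibliography}
\end{document}
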